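\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conclusion}[lemma]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\DeclareMathOperator{\No}{No}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fact}{Fact}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathbb Z_2}
\newcommand{\St}{\mathrm{St}}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}

\title{On systems of equations and the number of
$L_{\infty\lambda}$-equivalent, non-isomorphic models for $\lambda$
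singular, without cardinal arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be singular with uncountable cofinality $\kappa$, and let
$\No(\M)$ count, up to isomorphism, the models of cardinality $\lambda$
that are $L_{\infty\lambda}$-equivalent to a model $\M$ of that
cardinality. Shelah and V\"ais\"anen realized every nonzero
$\mu\le\lambda^\kappa$ as $\No(\M)$, assuming $\theta^\kappa<\lambda$ for
all $\theta<\lambda$. We prove in ZFC that every nonzero $\mu\le\lambda$ is
realized, and so are $\lambda^\kappa$ and $2^\lambda$. In particular,
equivalent non-isomorphic models exist in every singular cardinality of
uncountable cofinality; earlier proofs needed an extra hypothesis when
$\kappa=\aleph_1$. The whole range $\mu\le\lambda^\kappa$ is realized if
$2^\kappa<\lambda=\lambda^{\aleph_0}$. It cannot be realized in ZFC: in Cohen
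extensions of a model of GCH the values are exactly $2^\lambda$ and the
nonzero $\mu\le\lambda^+$.
\end{abstract}

\section{Introduction}

Let $\M$ be a model of infinite cardinality $\lambda$. Its vocabulary is
assumed to have at most $\lambda$ symbols, each with finitely many places. We
write $\N\equiv_{\infty\lambda}\M$ if no sentence of $L_{\infty\lambda}$
distinguishes $\N$ from $\M$, and $\No(\M)$ for the number of isomorphism
types of such models $\N$ of cardinality $\lambda$. We study the set
\[
 \Sp(\lambda)=\{\No(\M) : |\M|=\lambda\},
\]
whose members lie between $1$ and $2^\lambda$.

By Scott \cite{Scott} and Chang \cite{Chang}, $\Sp(\lambda)=\{1\}$ when
$\cf\lambda=\aleph_0$. Under $V=L$, $\Sp(\lambda)=\{1,2^\lambda\}$ for
uncountable regular $\lambda$ that are not weakly compact
\cite{Palyutin,Sh129}. For weakly compact $\lambda$, the members of
$\Sp(\lambda)$ are the numbers of classes of $\Sigma^1_1$ equivalence
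relations \cite{ShVa718}.

From now on $\lambda>\cf\lambda=\kappa>\aleph_0$. Here even the existence of
a value other than $1$ has depended on hypotheses. Shelah proved it for
$\lambda^{\aleph_0}=\lambda$ in \cite{Sh188}. In \cite[Ch.~II, \S7]{Shg} he
proved it for $\kappa>\aleph_1$, and for $\kappa=\aleph_1$ under a pcf
assumption; see \cite[13.1]{E12} and the recent survey in
\cite[\S0]{Sh1261}. Exact values were obtained in \cite{Sh189,Sh228,ShVa644}
from the quotient limits $\Gr(\A)/\Fact(\A)$ of inverse systems.

\begin{theorem}[Shelah; Shelah and V\"ais\"anen]\label{old}\leavevmode
\begin{enumerate}
\item \cite[Theorem 3.3]{Sh228} Assume $\theta^\kappa<\lambda$ for all
$\theta<\lambda$. Then $|\Gr(\A)/\Fact(\A)|\in\Sp(\lambda)$ for each inverse
$\kappa$-system $\A$ of abelian groups of cardinality $<\lambda$.
\item \cite[Theorem 2]{ShVa644} Assume $2^\kappa<\lambda$ and
$\theta^{<\kappa}<\lambda$ for all $\theta<\lambda$. Then each nonzero
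$\mu\le\lambda^\kappa$ equals $|\Gr(\A)/\Fact(\A)|$ for some such system.
\end{enumerate}
\end{theorem}

Thus, under the hypothesis of (a), $\Sp(\lambda)$ contains all nonzero
$\mu\le\lambda^\kappa$ \cite[Theorem 3]{ShVa644}. That hypothesis fails, for
example, whenever $2^\kappa>\lambda$. We remove it from (a), and we also
allow larger systems.

\begin{theorem}\label{transfer}
If $\gamma\le\lambda$ is a limit ordinal and $\A$ is an inverse
$\gamma$-system of abelian groups of cardinality $\le\lambda$, then
$|\Gr(\A)/\Fact(\A)|\in\Sp(\lambda)$.
\end{theorem}

The construction behind this theorem gives our main result.

\begin{theorem}\label{main}
Let $\lambda$ be any singular cardinal of uncountable cofinality $\kappa$.
\begin{enumerate}
\item $\Sp(\lambda)$ contains every nonzero $\mu\le\lambda$. It also contains
$\mu^\rho$ for all nonzero $\mu,\rho\le\lambda$, in particular
$\lambda^\kappa$ and $2^\lambda$.
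\item If $\lambda^{\aleph_0}=\lambda$ and $2^\rho<\lambda$, then
$\Sp(\lambda)$ contains every nonzero $\mu\le\lambda^\rho$.
\item If $\lambda^{\aleph_0}=\lambda$, then $\Sp(\lambda)$ contains the number
of classes of every $\Sigma^1_1$ equivalence relation on ${}^\lambda2$, in
particular $\lambda^+$.
\item If $\cf([\sigma]^{\le\kappa},\subseteq)\le\sigma^+$ whenever
$\kappa<\sigma<\lambda$, then $\lambda^+\in\Sp(\lambda)$.
\end{enumerate}
\end{theorem}

Part (a) has no hypothesis. So an infinite cardinal $\theta$ has
$\Sp(\theta)=\{1\}$ if and only if $\cf\theta=\aleph_0$, the regular case
being due to Morley (see \cite[\S0]{Sh1261}). Part (b) with $\rho=\kappa$
contains \cite[Theorem 3]{ShVa644}, whose hypothesis implies
$2^\kappa<\lambda=\lambda^{\aleph_0}$. The hypothesis of (d) holds if
$0^\sharp$ does not exist, by Jensen's covering lemma.

One would like to have the whole range $\mu\le\lambda^\kappa$ in ZFC. This is
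impossible.

\begin{theorem}\label{gap}
Assume GCH, and let $\rho<\lambda<\chi$ with $\rho$ and $\chi$ regular. After
adding $\chi$ Cohen subsets of $\rho$, we have $2^\rho=2^\lambda=\chi$ and
\[
 \Sp(\lambda)=\{\mu : 1\le\mu\le\lambda^+\}\cup\{2^\lambda\}.
\]
\end{theorem}

Take $\chi>\lambda^{++}$. For $\rho=\kappa$ we get $\lambda^\kappa=\chi$, while
$\theta^{<\kappa}<\lambda$ still holds for all $\theta<\lambda$. So
$2^\kappa<\lambda$ cannot be dropped from Theorem~\ref{main}(b) for the range
$\mu\le\lambda^\kappa$, nor, by Theorem~\ref{transfer}, from
Theorem~\ref{old}(b). The case $\rho=\kappa^+$ shows that the bound
$\lambda^\kappa$ in \cite[Theorem 3]{ShVa644} cannot be raised to
$2^\lambda$. We leave two points open: whether $\lambda^+\in\Sp(\lambda)$ when
the hypotheses of (c) and (d) both fail, and whether
$\lambda^{\aleph_0}=\lambda$ is needed in (b).

Our models code systems of linear equations. Building models from cosets
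follows \cite{Sh189,Sh228}, and moving a defect along a path until it is out
of sight is familiar from Cai, F\"urer and Immerman \cite{CFI}. The new point
is a system with only $\lambda$ unknowns which forces a function to have
finite support, although fewer than $\lambda$ unknowns never determine the
whole function. The next section contains the definitions we need.

\section{Preliminaries}

A set is \emph{small} if its cardinality is less than $\lambda$. All groups
are abelian, and $G^{(X)}$ is the group of finitely supported functions
$X\to G$. We identify the elements of $X$ with the generators of $\F^{(X)}$.

\begin{definition}\label{system}
An \emph{inverse $\gamma$-system} $\A$ consists of groups $G_i$ and
homomorphisms $h_{ij}\colon G_j\to G_i$, for $i<j<\gamma$, with
$h_{ij}h_{jk}=h_{ik}$. Define
\[
 \prod_iG_i\xrightarrow{\ \varphi\ }\prod_{i<j}G_i
 \xrightarrow{\ \psi\ }\prod_{i<j<k}G_i
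\]
by $\varphi(y)_{ij}=y_i-h_{ij}(y_j)$ and
$\psi(a)_{ijk}=a_{ij}+h_{ij}(a_{jk})-a_{ik}$. Then $\Gr(\A)$ is the kernel of
$\psi$, and its subgroup $\Fact(\A)$ is the range of $\varphi$.
\end{definition}

\begin{definition}
A \emph{$\lambda$-product} is a product of a nonempty family of at most
$\lambda$ groups, each of cardinality $\le\lambda$. A homomorphism
$\Phi\colon\prod_{s\in S}A_s\to\prod_{t\in T}B_t$ of $\lambda$-products is
\emph{finitary} if each coordinate $\Phi_t$ depends only on a finite nonempty
set $S_t\subseteq S$ of coordinates. We fix such sets and regard $\Phi(y)=b$
as a system of equations in the unknowns $y_s$.

A \emph{partial solution} is an element $y\in\prod_{s\in U}A_s$, where
$U\subseteq S$ is small, such that $\Phi_t(y)=b_t$ whenever $S_t\subseteq U$.
A nonempty family $\Y$ of partial solutions is \emph{extendible} if, for every
$y\in\Y$ and every small $U\subseteq S$, some extension of $y$ in $\Y$ is
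defined on all of $U$. If such a family exists, $b$ is \emph{locally
solvable}. We call $\Phi$ \emph{compact} if every locally solvable $b$ is in
the range of $\Phi$.
\end{definition}

Subtracting $v$ from the members of an extendible family for $b$ gives one for
$b-\Phi(v)$. So local solvability is a property of cosets of the range of
$\Phi$.

We use Karp's criterion \cite{Dickmann}: $\M\equiv_{\infty\lambda}\N$ if and
only if there is a nonempty family of small partial isomorphisms, each of
which extends within the family so as to include any given small set in its
domain, or in its range.

\begin{lemma}\label{models}
If $\Phi$ is finitary and has $\lambda$ unknowns, then the number of locally
solvable cosets of its range belongs to $\Sp(\lambda)$.
\end{lemma}

\begin{proof}
Consider those $b$ for which each $b_t$ is in the range of $\Phi_t$. They
include all locally solvable $b$. The universe of $\M_b$ is the disjoint union
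of the $A_s$. There is a unary predicate for each $A_s$, and a binary relation
$\{(x,x+g):x\in A_s\}$ for each $s$ and $g\in A_s$. For each $t$ there is the
relation
\[
 R_t=\Bigl\{\bar x\in\prod_{s\in S_t}A_s:\Phi_t(\bar x)=b_t\Bigr\}.
\]
An isomorphism between two of these models must translate each $A_s$ by some
element $v_s$. Hence $\M_b\cong\M_{b'}$ if and only if $b'-b$ is in the range
of $\Phi$.

The $L_{\infty\omega}$-theory of $\M_0$ says that the unary predicates
partition the universe, that $A_s$ acts regularly on the $s$th part, and that
$R_t$ is an orbit of $\ker\Phi_t$. Choosing a point in each part, we see that
every model of this theory is isomorphic to some $\M_b$.

It remains to show that $\M_0\equiv_{\infty\lambda}\M_b$ exactly when $b$ is
locally solvable. The translations by members of an extendible family,
restricted to small sets, satisfy Karp's criterion. Conversely, let a family
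of maps $f$ from $\M_0$ to $\M_b$ satisfy the criterion. Put $y^f_s=f(0_s)$
whenever the zero $0_s$ of $A_s$ is in the domain of $f$. The zero tuple
satisfies $R_t$ in $\M_0$, so the $y^f$ are partial solutions for $b$, and
they form an extendible family.
\end{proof}

\begin{definition}
Let $X=\langle X_d:d\in D\rangle$ be an inverse system of sets over a directed
set $D$. Write $m\mapsto m\res d$ for the induced homomorphisms
$\F^{(X_e)}\to\F^{(X_d)}$, $d\le e$. Define
\[
 \Delta_X\colon\prod_d\F^{(X_d)}\to\prod_{d\le e}\F^{(X_d)},\qquad
 \Delta_X(m)_{de}=m_d-m_e\res d.
\]
The elements of $\varprojlim X$ are called \emph{threads}.
\end{definition}

\begin{lemma}\label{threads}
Suppose $\Delta_X(m)=0$. If the supports of the $m_d$ have bounded size, then
$m$ is induced by a unique element of $\F^{(\varprojlim X)}$. The size is
bounded whenever every countable subset of $D$ has an upper bound.
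\end{lemma}

\begin{proof}
For $d\le e$, each point in the support of $m_d$ is the image of a point in
the support of $m_e$. So the size is monotone, which gives the last assertion.
Above an index where the size is maximal, the connecting maps are bijections
between the supports. These supports therefore form finitely many threads,
whose sum induces $m$. Uniqueness holds because finitely many threads are
separated at some index.
\end{proof}

\section{The system of equations over a tree}

Fix an increasing sequence $\langle\lambda_j:j<\kappa\rangle$ of infinite
cardinals with limit $\lambda$. Let $\Lambda$ be the tree of finite sequences
of ordinals below $\lambda$. Its elements are \emph{nodes}. Let $\Lambda_j$
consist of the nodes with all entries below $\lambda_j$. Since
$\kappa>\aleph_0$, every countable set of nodes lies in some $\Lambda_j$. We
often check that a function has finite support by checking this on each
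countable set.

For $z\in G^{(\Lambda)}$ put
\[
 (\partial z)(\nu)=z(\nu)-\sum_{\alpha<\lambda}z(\nu\cat\alpha).
\]
Then $\partial$ is a bijection of $G^{(\Lambda)}$. Its inverse sends $e$ to the
function $\nu\mapsto\sum_{\eta\supseteq\nu}e(\eta)$.

\begin{definition}
Let $\Omega_j=\{j\}\times\lambda_j^+\times\Lambda_j$. The set $\Omega$ of
\emph{points} is the disjoint union of $\Lambda$ and the $\Omega_j$. The
following subsets of $\Omega$ are the \emph{cells}:
\begin{itemize}
\item the \emph{stars} $\St_\nu=\{\nu\}\cup\{\nu\cat\alpha:\alpha<\lambda\}$,
for $\nu\in\Lambda$;
\item the \emph{$j$-columns} $\{\nu\}\cup\{(j,\beta,\nu):\beta<\lambda_j^+\}$,
for $\nu\in\Lambda_j$;
\item the \emph{$j$-blocks} $\{j\}\times\beta\times\Lambda_j$, for
$0<\beta<\lambda_j^+$.
\end{itemize}
In the first two cases $\nu$ is the \emph{apex} of the cell.

For a group $G$ with $|G|\le\lambda$ we define a finitary homomorphism
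$\Gamma_G$. It has an unknown $u_p\in G$ for each point $p$, and an unknown
$u_C\in G^{(C)}$ for each cell $C$. Its coordinates are
\begin{align*}
 (C,p):&\quad u_C(p)-u_p &&\text{for a cell $C$ and $p\in C$},\\
 (C):&\quad u_C(\nu)-\sum_{p\in C\setminus\{\nu\}}u_C(p)
 &&\text{for a star or column $C$ with apex $\nu$}.
\end{align*}
\emph{Level $j$} consists of the equations belonging to $j$-columns and
$j$-blocks, together with their unknowns.
\end{definition}

Each level has a small set of unknowns. Two different levels share only
unknowns $u_\nu$ with $\nu\in\Lambda$.

\begin{lemma}\label{level}
A function $z\colon\Lambda_j\to G$ extends to a solution of the homogeneous
equations of level $j$ if and only if it has finite support.
\end{lemma}

\begin{proof}
In a solution, $p\mapsto u_p$ has finite support on each $j$-block. Every
countable subset of $\Omega_j$ lies in a block, so the support on $\Omega_j$
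is finite. The column equations give $u_\nu=\sum_\beta u_{(j,\beta,\nu)}$, so
the support on $\Lambda_j$ is finite too. Conversely, put
$u_\nu=u_{(j,0,\nu)}=z(\nu)$, put $u_p=0$ for the other $p\in\Omega_j$, and
let $u_C(p)=u_p$.
\end{proof}

\begin{corollary}\label{finite}
Let $\Y$ be an extendible family for $\Gamma_G(u)=b$.
\begin{enumerate}
\item Any two members of $\Y$ agree at all but finitely many of the nodes
where both are defined.
\item If $b$ is zero on all levels, then each member of $\Y$ is nonzero at
only finitely many nodes.
\end{enumerate}
Moreover, if $\Gamma_G(u)=0$, then $u_\nu=0$ for every node $\nu$.
\end{corollary}

\begin{proof}
In (a) and (b), a countably infinite set of exceptions would lie in some
$\Lambda_j$. Extend the partial solutions within $\Y$ to all unknowns of level
$j$. Then Lemma~\ref{level}, applied to their difference in (a) and to the
solution itself in (b), gives a contradiction.

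If $\Gamma_G(u)=0$, then $z(\nu)=u_\nu$ has finite support for the same
reason. The star equations say that $\partial z=0$, so $z=0$.
\end{proof}

The next lemma is where the singularity of $\lambda$ is used.

\begin{lemma}\label{compact}
$\Gamma_G$ is compact.
\end{lemma}

\begin{proof}
Let $\Y$ be an extendible family for $b$. In three steps we subtract values of
$\Gamma_G$ from $b$ until it is zero, each time translating $\Y$ accordingly.

\emph{Step 1.} Choose $y^j\in\Y$ defined on all unknowns of level $j$. By
Corollary~\ref{finite}(a), the set
\[
 E=\bigcup_{j<k<\kappa}\{\nu\in\Lambda_j:y^j_\nu\ne y^k_\nu\}
\]
has cardinality at most $\kappa$. So it is small, and some $y^*\in\Y$ is
defined on $E$. Put $z(\nu)=y^*_\nu$ for $\nu\in E$. For $\nu\notin E$, let
$z(\nu)$ be the common value of the $y^j_\nu$ with $\nu\in\Lambda_j$.

By Corollary~\ref{finite}(a) again, $z$ differs from $y^j$ at only finitely
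many nodes of $\Lambda_j$. By Lemma~\ref{level} we can correct $y^j$ to a
solution of the equations of level $j$ which agrees with $z$ on $\Lambda_j$.
These solutions are compatible. Let $v$ be their union, with the unknowns of
the stars set to zero. After subtracting $\Gamma_G(v)$, we may assume that $b$
is zero on all levels.

\emph{Step 2.} Let $C$ be a star. On any countable subset of $C$ we have
$b_{(C,p)}=y_C(p)-y_p$ for some $y\in\Y$. By Corollary~\ref{finite}(b), the
function $v_C(p)=b_{(C,p)}$ therefore has finite support. Use these values for
the stars and zero for all other unknowns, and subtract $\Gamma_G(v)$. Now $b$
is zero except at the equations $(\St_\nu)$. Write $e(\nu)=b_{(\St_\nu)}$.

\emph{Step 3.} We claim that $e$ has finite support. Given countably many
stars $C$, take $y\in\Y$ defined at all of them. The union $P$ of the supports
of these $y_C$ is countable, so we may assume that $y$ is defined on $P$. As
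$b_{(C,p)}=0$, we have $y_p\ne0$ for all $p\in P$. Hence $P$ is finite, by
Corollary~\ref{finite}(b). A node lies in at most two stars, so $y_C=0$, and
therefore $b_{(C)}=0$, for all but finitely many of the given stars. This
proves the claim.

Let $z=\partial^{-1}e$. Extend $z\res\Lambda_j$ to a homogeneous solution of
level $j$ for every $j$, by Lemma~\ref{level}, and put $u_C=z\res C$ for each
star $C$. Then $\Gamma_G(u)=b$.
\end{proof}

Although homogeneous solutions vanish at the root, members of extendible
families need not do so.

\begin{definition}
A \emph{path with end $\eta\in\Lambda$} is a set $W\subseteq\Omega$ consisting
of all initial segments $\nu\subseteq\eta$ and, for each such $\nu$ and each
$j$ with $\nu\in\Lambda_j$, exactly one point $(j,\beta,\nu)$. For $g\in G$,
let $g^W$ be the assignment with $u_p=g$ for $p\in W$, $u_p=0$ for
$p\notin W$, and $u_C(p)=u_p$. If $D$ is a small set of points and cells, $W$
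is \emph{good for $D$} when $\St_\eta\notin D$.
\end{definition}

A path meets each cell in a finite set, so $g^W$ is well defined. It has
$u_\emptyset=g$, and it satisfies every homogeneous equation except possibly
$(\St_\eta)$. The only unknown of that equation is $u_{\St_\eta}$.

\begin{lemma}\label{path}
Suppose $D\subseteq D'$ are small and $W$ is good for $D$. Then there is a
path $W'$, good for $D'$, such that $g^W$ and $g^{W'}$ agree on $D$ for all
$G$ and all $g\in G$.
\end{lemma}

\begin{proof}
Let $\eta$ be the end of $W$. Choose $\alpha$ with $|D|\le\alpha<\lambda$ so
that $\eta'=\eta\cat\alpha$ is neither a point in $D'$ nor the apex of a cell
in $D'$. If $\eta'\in\Lambda_j$, then $|D|<\lambda_j$. So there is
$\beta_j<\lambda_j^+$ such that $(j,\beta_j,\eta')$ is not in $D$ and lies in
no block from $D$. Obtain $W'$ by adding to $W$ the node $\eta'$ and all these
points.

Apart from blocks, the cells containing a new point are $\St_\eta$ and cells
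with apex $\eta'$. None of these is in $D$. So no unknown indexed in $D$
changes its value.
\end{proof}

We now combine copies of the systems $\Gamma_G$.

\begin{definition}\label{big}
Suppose $P^0$, $P^1=\prod_{s\in S}G_s$, $P^2=\prod_{t\in T}H_t$ and $Q$ are
$\lambda$-products, and
\[
 \varphi\colon P^0\to P^1,\quad \psi\colon P^1\to P^2,\quad
 \varepsilon\colon P^0\to Q,\quad \varphi'\colon Q\to P^2
\]
are finitary homomorphisms such that $\psi\varphi=\varphi'\varepsilon$ and
$\varepsilon$ is compact.

The unknowns of $\Phi$ are the coordinates of an element $w\in P^0$ and, for
each $s\in S$, a copy $u^s$ of the unknowns of $\Gamma_{G_s}$. For a node
$\nu$ write $u_\nu=\langle u^s_\nu:s\in S\rangle\in P^1$. The coordinates of
$\Phi$ are those of
\begin{align}
 &\Gamma_{G_s}(u^s)\quad(s\in S),\label{e1}\\
 &\varepsilon(w),\label{e2}\\
 &\psi(u_\nu)\quad(\nu\in\Lambda),\label{e3}\\
 &u_\emptyset+\varphi(w).\label{e4}
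\end{align}
For $x\in P^1$, let $b^x$ be the right-hand side which is $x$ in \eqref{e4}
and zero elsewhere.
\end{definition}

\begin{lemma}\label{classify}\leavevmode
\begin{enumerate}
\item $b^x$ is in the range of $\Phi$ if and only if
$x\in\varphi[\ker\varepsilon]$.
\item If $\psi(x)=0$, then $b^x$ is locally solvable.
\item Every locally solvable $b$ is congruent, modulo the range of $\Phi$, to
some $b^x$ with $\psi(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a solution for $b^x$ we have $u_\emptyset=0$ by
Corollary~\ref{finite}. Hence $x=\varphi(w)$ with $\varepsilon(w)=0$. For the
converse take $u=0$.

(b) For a path $W$, consider the assignment $w=0$, $u^s=(x_s)^W$. It satisfies
\eqref{e2} and \eqref{e4}. It satisfies \eqref{e3} because each $u_\nu$ is $0$
or $x$. Let $U$ be a small set of unknowns, and let $D$ be the set of points
and cells indexing members of $U$. If $W$ is good for $D$, the restriction of
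the assignment to $U$ is a partial solution. These restrictions form an
extendible family by Lemma~\ref{path}.

(c) Let $\Y$ be an extendible family for $b$. Restricting its members to $u^s$
or to $w$ gives extendible families for $\Gamma_{G_s}$ and for $\varepsilon$.
These homomorphisms are compact and have disjoint sets of unknowns. So we may
assume that $b$ is zero in \eqref{e1} and \eqref{e2}. Let $c_\nu\in P^2$ and
$x\in P^1$ be the right-hand sides in \eqref{e3} and \eqref{e4}.

Fix $t\in T$, let $\psi_t$ depend on the finite set $S_t$, and put
$z(\nu)=c_\nu(t)$. On any countable set of nodes, $z$ agrees with
$\nu\mapsto\psi_t(y_\nu)$ for some $y\in\Y$. So $z$ has finite support, by
Corollary~\ref{finite}(b). Given a star $C=\St_\nu$, take $y\in\Y$ defined at
$u^s_C$ for all $s\in S_t$. For any one $p\in C$ we can extend $y$ to the
unknowns $u^s_p$, $s\in S_t$, and this shows that
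\[
 z(p)=\psi_t\bigl(\langle y^s_C(p):s\in S_t\rangle\bigr).
\]
The equations $(C)$ now give $(\partial z)(\nu)=0$. Hence $z=0$. Since $t$ was
arbitrary, $b=b^x$.

Finally, fix $t$ again. Take $y\in\Y$ defined on the unknowns of the equations
\eqref{e4} indexed by $S_t$, and on those of the finitely many equations
\eqref{e2} on which $\varphi'_t$ depends. If $w\in P^0$ agrees with $y$, then
\[
 \psi_t(x)=\psi_t(y_\emptyset)+\varphi'_t(\varepsilon(w))
 =c_\emptyset(t)+0=0.\qedhere
\]
\end{proof}

Lemmas \ref{models} and \ref{classify} together give the following.

\begin{conclusion}\label{concl}
For any $\varphi,\psi,\varepsilon,\varphi'$ as in Definition~\ref{big},
\[
 \bigl|\ker\psi\,/\,\varphi[\ker\varepsilon]\bigr|\in\Sp(\lambda).
\]
In particular, taking $Q$ trivial, $|\ker\psi/\varphi[P^0]|\in\Sp(\lambda)$
whenever $\varphi$ and $\psi$ are finitary and $\psi\varphi=0$.
\end{conclusion}

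\begin{proof}[Proof of Theorem~\ref{transfer}]
Apply Conclusion~\ref{concl} to the maps of Definition~\ref{system}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
For (a), let $P^0$ and $P^2$ be trivial, and let $P^1$ be the product of
$\rho$ copies of a group of cardinality $\mu$.

For (b) we may assume $\lambda^\rho>\lambda$. Let $\theta$ be least with
$\theta^\rho\ge\lambda$. Then $2^\rho<\theta\le\lambda$,
$\theta^\rho=\lambda^\rho$, and $\sigma^\rho<\theta$ for all $\sigma<\theta$.
Since $\theta^\rho>\theta$, it follows that $\tau=\cf\theta\le\rho$ and
$\theta^\tau=\theta^\rho$. Also $\tau>\aleph_0$, because
$\theta^{\aleph_0}\le\lambda$. So Theorem~\ref{old}(b) applies to $\theta$ and
$\tau$ in place of $\lambda$ and $\kappa$. It realizes each nonzero
$\mu\le\lambda^\rho$ by an inverse $\tau$-system of groups of cardinality
$<\theta$. Now use Theorem~\ref{transfer}.
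\end{proof}

\section{The values above $\lambda$}

An equivalence relation on ${}^\lambda2$ is $\Sigma^1_1$ if it is the
projection of a set
$Z\subseteq{}^\lambda2\times{}^\lambda2\times{}^\lambda\lambda$ that is closed
in the product topology. By introducing Skolem functions, one sees that this
includes the relations defined over $\lambda$ by existential second order
sentences with relations as parameters.

\begin{lemma}\label{setcompact}
Let $X=\langle X_d:d\in D\rangle$ be an inverse system of sets, where
$|D|\le\lambda$, $|X_d|\le\lambda$, and every countable subset of $D$ has an
upper bound. Then $\Delta_X$ is compact.
\end{lemma}

\begin{proof}
Let $\Y$ be an extendible family for $b$. For directed $D'\subseteq D$, let
$L(D')$ be the set of threads over $D'$. Suppose $y,y'\in\Y$ are defined on
$D'$. The supports of $y_d-y'_d$, $d\in D'$, have bounded size, since we can
extend $y$ and $y'$ to an upper bound of any countably many indices. By
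Lemma~\ref{threads} we may regard $(y-y')\res D'$ as an element of
$\F^{(L(D'))}$.

Write $D$ as an increasing union of small directed sets $D_j$, $j<\kappa$.
Choose $y^j\in\Y$ defined on $D_j$, and put $a_{jk}=(y^j-y^k)\res D_j$ for
$j<k$. Let $K_j\subseteq L(D_j)$ consist of the restrictions of all threads in
the supports of the $a_{kl}$ with $j\le k<l$. Then $|K_j|\le\kappa$, and
restriction maps $K_k$ into $K_j$. Choose increasing directed sets
$D'_j\subseteq D_j$ of cardinality $\le\kappa$ such that restriction to $D'_j$
is injective on $K_j$. Let $K'_j$ be the image of $K_j$.

Some $y\in\Y$ is defined on the small set $\bigcup_jD'_j$. Write
\[
 (y^j-y)\res D'_j=c_j+o_j,
\]
where $c_j$ is supported on $K'_j$ and $o_j$ is supported outside $K'_j$. For
$j<k$ we have
\[
 (c_j+o_j)-(c_k+o_k)\res D'_j=a_{jk}\res D'_j .
\]
Hence $o_j$ is the part of $o_k\res D'_j$ outside $K'_j$. So the size of the
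support of $o_j$ is nondecreasing in $j$, and it is constant from some $j_0$
on. For $j_0\le j<k$ it follows that $o_j=o_k\res D'_j$, and therefore
$c_j-c_k\res D'_j=a_{jk}\res D'_j$.

Lift $c_j$ to $\bar c_j\in\F^{(K_j)}$. By injectivity,
$\bar c_j-\bar c_k\res D_j=a_{jk}$ for $j_0\le j<k$. Thus the partial
solutions $y^j\res D_j-\bar c_j$, $j\ge j_0$, are compatible, and their union
is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $E$ be the projection of the closed set $Z$. By part (a) we may assume
that $E$ has infinitely many classes. Let $D=[\lambda]^{\le\aleph_0}$, ordered
by inclusion. Put $Y_d={}^d2$, and let $X_d$ be the set of restrictions to $d$
of the triples in $Z$. All these sets have cardinality at most
$\lambda^{\aleph_0}=\lambda$. The limits of the two systems are ${}^\lambda2$
and $Z$.

Take $\varepsilon=\Delta_X$, which is compact by Lemma~\ref{setcompact}, and
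$\psi=\Delta_Y$. Let $\varphi$ and $\varphi'$ act in each coordinate by
sending a generator $(x,y,r)\in X_d$ to $x-y\in\F^{(Y_d)}$. Then
$\psi\varphi=\varphi'\varepsilon$. By Lemma~\ref{threads}, $\ker\psi$ is
$\F^{({}^\lambda2)}$, and $\varphi[\ker\varepsilon]$ is generated by the
elements $x-y$ with $x\mathrel Ey$. The quotient has the $E$-classes as a
basis, so Conclusion~\ref{concl} applies.

To obtain $\lambda^+$, code binary relations on $\lambda$ by elements of
${}^\lambda2$. Declare two of them equivalent if they are isomorphic or if
neither is a well-ordering.
\end{proof}

For part (d) we need a tree. Shelah obtained trees with at least $\lambda^+$
branches from assumptions of this kind \cite[Theorem 6.3]{Sh420}. We use his
method of scales and characteristic functions \cite{Shg}. The proof is
included because we need the exact number of branches with no bound on
$2^\kappa$.

\begin{lemma}\label{tree}
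Under the hypothesis of Theorem~\ref{main}(d), there is a tree of height
$\kappa$ with small levels and exactly $\lambda^+$ branches of length
$\kappa$.
\end{lemma}

\begin{proof}
Take the sequence $\langle\lambda_j:j<\kappa\rangle$ continuous, with
$\lambda_0>\kappa^+$, and put $\lambda_\kappa=\lambda$. For limit
$\delta\le\kappa$ let $\Pi_\delta=\prod_{j<\delta}\lambda_j^+$. Write
$f<_\delta g$ if $f(j)<g(j)$ for all large $j<\delta$, and define $\le_\delta$
and $=_\delta$ similarly. Any functions $g_\alpha\in\Pi_\delta$,
$\alpha<\lambda_\delta$, have the $<_\delta$-upper bound
$j\mapsto\sup_{\alpha<\lambda_j}g_\alpha(j)+1$. If $\delta<\kappa$, the
functions $j\mapsto\sup(c\cap\lambda_j^+)$, for $c$ in a cofinal subset of
$[\lambda_\delta]^{\le\kappa}$, are cofinal in $\Pi_\delta$. So by the
hypothesis there is a $<_\delta$-increasing and $<_\delta$-cofinal sequence
$\langle f^\delta_\xi:\xi<\lambda_\delta^+\rangle$ in $\Pi_\delta$.

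Fix a large regular $\vartheta$. Call $N$ \emph{suitable} if it is the union
of an increasing chain $\langle N_i:i<\kappa^+\rangle$ of elementary submodels
of $H(\vartheta)$ of cardinality $\kappa^+$, where $N_i\in N_{i+1}$,
$\kappa\subseteq N_0$, and the sequence of the $\lambda_j$ and the array of
the $f^\delta_\xi$ belong to $N_0$. Put $h_N(j)=\sup(N\cap\lambda_j^+)$. For
suitable $N,N'$ and limit $\delta<\kappa$ we claim that
\begin{equation}\label{compare}
 h_N(\delta)\le h_{N'}(\delta)\quad\text{implies}\quad h_N\le_\delta h_{N'}.
\end{equation}
Indeed, $h_{N_i}\in N$, so $h_{N_i}<_\delta f^\delta_\xi$ for some $\xi\in N$.
There is a larger $\xi'\in N'\cap\lambda_\delta^+$, and the values of
$f^\delta_{\xi'}$ lie in $N'$. Thus $h_{N_i}<_\delta h_{N'}$. One threshold
below $\delta$ works for $\kappa^+$ many $i$, and $h_N$ is the supremum of the
corresponding $h_{N_i}$. This proves \eqref{compare}.

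Let $T$ be the tree of all $h_N\res j$, for suitable $N$ and $j<\kappa$. By
\eqref{compare}, $h_N\res\delta$ is determined by $h_N(\delta)$ together with
a proper initial segment of $h_N\res\delta$. By induction, level $j$ therefore
has cardinality at most $\lambda_j^+$. Every element of $\Pi_\kappa$ lies
below some $h_N$, so $T$ has more than $\lambda$ branches.

Let $t,t'$ be branches. If $t(\delta)\le t'(\delta)$ for stationarily many
$\delta$, then $t\le_\kappa t'$, by \eqref{compare} and Fodor's lemma. Hence
$\le_\kappa$ linearly orders the $=_\kappa$-classes of branches. If
$t\not\le_\kappa t'$, then $t'<t$ on a club, so this order is a well-ordering.
Each class has at most $\lambda$ members.

If $T$ has exactly $\lambda^+$ branches, we are done. Otherwise there is a
branch $t^*$ with exactly $\lambda^+$ branches $t\le_\kappa t^*$. For some
$j_0$, exactly $\lambda^+$ branches satisfy $t(j)\le t^*(j)$ for all
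$j\ge j_0$. They are the branches of the subtree defined by this inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
Let $X$ be the inverse system of levels of the tree from Lemma~\ref{tree}. By
Lemma~\ref{threads}, $|\ker\Delta_X|=\lambda^+$. Apply
Conclusion~\ref{concl} with $\psi=\Delta_X$ and $P^0$ trivial.
\end{proof}

The last proof is a standard argument by isomorphism of names. See
\cite{ShVa719} for related results on $\Sigma^1_1$ equivalence relations.

\begin{proof}[Proof of Theorem~\ref{gap}]
The conditions are the partial functions from $\chi\times\rho$ to $2$ of
cardinality $<\rho$. The forcing is ${<}\rho$-closed and $\rho^+$-c.c. It
preserves cofinalities and makes $2^\rho=2^\lambda=\chi$. Every set of at most
$\kappa$ ordinals in the extension is covered by such a set in the ground
model, by the chain condition if $\rho\le\kappa$ and by closure otherwise. So
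the hypothesis of Theorem~\ref{main}(d) holds in the extension, and all the
listed values occur.

It remains to show that $\No(\M)\ge\lambda^{++}$ implies $\No(\M)\ge\chi$.
Code models by subsets of $\lambda$. Suppose $p$ forces that $\dot\N_\xi$,
$\xi<\lambda^{++}$, are pairwise non-isomorphic and
$L_{\infty\lambda}$-equivalent to $\dot\M$, where all names are nice names for
subsets of $\lambda$. Choose $a_\xi\subseteq\chi$ of cardinality $\lambda$
containing all coordinates used by $p$, $\dot\M$ and $\dot\N_\xi$. Since
$(\lambda^+)^\lambda=\lambda^+$ in the ground model, we may assume that the
$a_\xi$ form a $\Delta$-system with root $a$, and that the sets
$a_\xi\setminus a$ all have the same cardinality. There are only $\lambda^+$
nice names on a given set of $\lambda$ coordinates. So there are $\xi\ne\eta$
and a bijection $\pi\colon a_\xi\to a_\eta$, fixing $a$ pointwise, with
$\pi(\dot\N_\xi)=\dot\N_\eta$.

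For $\zeta<\chi$ choose injections $\pi_\zeta\colon a_\xi\to\chi$ which fix
$a$ pointwise and whose ranges are pairwise disjoint outside $a$. If
$\zeta\ne\zeta'$, then $\pi_\zeta\cup\pi_{\zeta'}\pi^{-1}$ extends to a
permutation of $\chi$. The induced automorphism of the forcing fixes $p$ and
$\dot\M$, and it sends $\dot\N_\xi$ and $\dot\N_\eta$ to
$\pi_\zeta(\dot\N_\xi)$ and $\pi_{\zeta'}(\dot\N_\xi)$. Hence $p$ forces that
the $\chi$ models $\pi_\zeta(\dot\N_\xi)$ are pairwise non-isomorphic and
$L_{\infty\lambda}$-equivalent to $\dot\M$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, An optimal lower bound on
the number of variables for graph identification, \emph{Combinatorica} 12
(1992), 389--410.
\bibitem{Chang} C. C. Chang, Some remarks on the model theory of infinitary
languages, in \emph{The Syntax and Semantics of Infinitary Languages}, Lecture
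Notes in Math.\ 72, Springer, 1968, 36--63.
\bibitem{Dickmann} M. A. Dickmann, \emph{Large Infinitary Languages},
North-Holland, 1975.
\bibitem{Palyutin} E. A. Palyutin, Number of models in $L_{\infty,\omega_1}$
theories, II, \emph{Algebra i Logika} 16 (1977), 443--456.
\bibitem{Scott} D. Scott, Logic with denumerably long formulas and finite
strings of quantifiers, in \emph{The Theory of Models}, North-Holland, 1965,
329--341.
\bibitem{Sh129} S. Shelah, On the number of nonisomorphic models of
cardinality $\lambda$ $L_{\infty\lambda}$-equivalent to a fixed model,
\emph{Notre Dame J. Formal Logic} 22 (1981), 5--10.
\bibitem{Sh188} S. Shelah, A pair of nonisomorphic $\equiv_{\infty\lambda}$
models of power $\lambda$ for $\lambda$ singular with
$\lambda^\omega=\lambda$, \emph{Notre Dame J. Formal Logic} 25 (1984),
97--104.
\bibitem{Sh189} S. Shelah, On the possible number $\mathrm{no}(M)=$ the number
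of nonisomorphic models $L_{\infty,\lambda}$-equivalent to $M$ of power
$\lambda$, for $\lambda$ singular, \emph{Notre Dame J. Formal Logic} 26
(1985), 36--50.
\bibitem{Sh228} S. Shelah, On the $\mathrm{no}(M)$ for $M$ of singular power,
in \emph{Around Classification Theory of Models}, Lecture Notes in Math.\
1182, Springer, 1986, 120--134.
\bibitem{Shg} S. Shelah, \emph{Cardinal Arithmetic}, Oxford University Press,
1994.
\bibitem{Sh420} S. Shelah, Advances in cardinal arithmetic, arXiv:0708.1979.
\bibitem{E12} S. Shelah, Analytical guide and updates for ``Cardinal
Arithmetic'', arXiv:math/9906022.
\bibitem{Sh1261} S. Shelah, Twins: non-isomorphic models forced to be
isomorphic, Part I, arXiv:2505.02088.
\bibitem{ShVa644} S. Shelah and P. V\"ais\"anen, On inverse $\gamma$-systems
and the number of $L_{\infty\lambda}$-equivalent, non-isomorphic models for
$\lambda$ singular, \emph{J. Symbolic Logic} 65 (2000), 272--284;
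arXiv:math/9807181.
\bibitem{ShVa718} S. Shelah and P. V\"ais\"anen, The number of
$L_{\infty\kappa}$-equivalent non-isomorphic models for $\kappa$ weakly
compact, arXiv:math/9911232.
\bibitem{ShVa719} S. Shelah and P. V\"ais\"anen, On equivalence relations
$\Sigma^1_1$-definable over $H(\kappa)$, arXiv:math/9911231.
\end{thebibliography}

\end{document}
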